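\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\head}[1]{\par\bigskip\noindent\textbf{#1}\par\nopagebreak\medskip\noindent\ignorespaces}
\newcommand{\subhead}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\begin{center}
\textbf{Projecting the pants graph to two handles, one move at a time.}

\medskip
[Claude. Autonomous unpublished manuscript]
\end{center}

\noindent\textsc{Abstract}: We give a short proof of the theorem of Aramayona, Parlier and Shackleton that the $2$-handle subgraphs of the pants graph are totally geodesic. We require the projections of a pants decomposition to the two handles to come from two different curves, and show that with this restriction the projection does not increase distance.

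\medskip
\noindent\textsc{Keywords}: pants complex; Farey graph; subsurface projection

\head{\S1. Introduction.}
Throughout, $\Sigma$ is an orientable surface that is compact and connected, and may have boundary. Its \textit{pants graph} $\PP(\Sigma)$, which originates with Hatcher-Thurston [HT], has a vertex for each pants decomposition and an edge of length $1$ for each elementary move. By a theorem of Brock [B], it is quasi-isometric to Teichm\"uller space with the Weil-Petersson metric.

The pants decompositions containing a multicurve $Q$ span a subgraph $\PP_Q$. This is the counterpart of a stratum of the Weil-Petersson completion, and strata are totally geodesic by work of Wolpert [W]. Aramayona-Parlier-Shackleton established the same property for $\PP_Q$ when it is a Farey graph [APS1], and then when $Q$ cuts off two handles [APS2]. Our aim is a simpler proof of the latter result. Definitions are given in \S2.

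\begin{theorem}[{[APS2]}]\label{main}
If $Q$ is a $2$-handle multicurve on $\Sigma$, then every geodesic of $\PP(\Sigma)$ joining two vertices of $\PP_Q$ is contained in $\PP_Q$.
\end{theorem}

The natural approach is to push a path into $\PP_Q$ using the subsurface projections of Masur-Minsky [MasMi] to the two handles. The obstacle is that one curve may supply both projections, so that one move can cost two. The earlier proofs make up this loss further along the path. In [APS2] this is done by looking two moves ahead, controlling the second move by a surgery on the offending curve, and projecting only a subsequence of the vertices. Est\'evez [E] treats more handles by analysing how the two curves of a move can cross in each of them. Taylor-Zupan [TZ] treat all products of Farey graphs, by reordering moves and estimating Euler characteristics of subsurfaces with corners. We do not recover these generalisations. For related results on diagonal pants graphs, see [ALPS].

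We avoid the loss altogether, by never using the same curve for both handles. Write $\pi_1$ and $\pi_2$ for the two subsurface projections, regard a vertex of $\PP_Q$ as a pair of curves, one in each handle, and set
$$\Pi_Q(\nu)=\bigcup_{\substack{\alpha_1,\alpha_2\in\nu\\ \alpha_1\neq\alpha_2}}\pi_1(\alpha_1)\times\pi_2(\alpha_2).$$
Without the condition $\alpha_1\neq\alpha_2$, this is the projection of [APS2], [E] and [TZ]. With it, everything reduces to a statement about a single edge. Let $d_Q$ be the path metric of $\PP_Q$.

\begin{theorem}\label{project}
Let $Q$ be a $2$-handle multicurve on $\Sigma$, and let $\nu$ and $\nu'$ span an edge of $\PP(\Sigma)$. For every $\omega\in\Pi_Q(\nu)$ there is $\omega'\in\Pi_Q(\nu')$ with $d_Q(\omega,\omega')\leq 1$.
\end{theorem}

The idea is that a handle which loses its curve takes another one, and if the only candidate is already in use then the two handles can trade. The question of finding a distance non-increasing projection to $\PP_Q$ is raised in [APS2]. Theorem \ref{project} provides a set-valued one, for the Hausdorff distance.

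For completeness we also derive the principal application of Theorem \ref{main}. A \textit{plane} is a copy of the square grid $\mathbb{Z}^2$, and it is \textit{convex} if it contains a geodesic of $\PP(\Sigma)$ between any two of its vertices.

\begin{corollary}[{[APS2]}]\label{planes}
If $\Sigma$ has complexity at least $3$, there are infinitely many convex planes in $\PP(\Sigma)$.
\end{corollary}

We fix terminology in \S2, prove Theorem \ref{project} in \S3, and deduce Theorem \ref{main} and Corollary \ref{planes} in \S4 and \S5. No result from the papers above is assumed.

\head{\S2. Background and definitions.}
Give $\Sigma$ a hyperbolic metric with geodesic boundary. Its only role is to put all curves in minimal position at once.

\subhead{\S2.1. Curves and pants decompositions.} A \textit{curve} is a simple closed geodesic in the interior of $\Sigma$; two curves never bound a bigon. A \textit{multicurve} is a set of disjoint curves, and a \textit{pants decomposition} is a maximal multicurve. On a surface $X$ of genus $g$ with $b$ boundary components, a pants decomposition has $\kappa(X)=3g+b-3$ curves. This number is the \textit{complexity} of $X$.

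A surface of complexity $1$ is a $1$-holed torus or a $4$-holed sphere. Distinct curves on it cross at least once or at least twice, respectively, and we call them \textit{adjacent} when equality holds. Adjacency defines a Farey graph. An \textit{elementary move} deletes one curve from a pants decomposition, so freeing a piece of complexity $1$, and replaces it by an adjacent curve of that piece.

\subhead{\S2.2. Handles.} A \textit{handle} is a complexity $1$ subsurface cut off by a single curve. Thus it is a $1$-holed torus, or a $4$-holed sphere with three boundary components in $\partial\Sigma$. A \textit{$2$-handle multicurve} $Q$ is one that cuts $\Sigma$ into two handles $Y_1,Y_2$ and possibly some pairs of pants. Let $\gamma_i\in Q$ be the curve cutting off $Y_i$. We allow $\gamma_1=\gamma_2$.

A curve \textit{meets} $Y_i$ if it enters the interior of $Y_i$, and \textit{lies in} $Y_i$ if it is contained in that interior. The vertices of $\PP_Q$ are the sets $Q\cup\{s_1,s_2\}$ with $s_i$ lying in $Y_i$, and we write them as $(s_1,s_2)$. An edge of $\PP_Q$ changes one coordinate to an adjacent curve.

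\subhead{\S2.3. Subsurface projections.} If $\alpha$ meets $Y_i$, its \textit{footprints} on $Y_i$ are the components of $\alpha\cap Y_i$. A footprint is either $\alpha$ itself or a \textit{wave}, that is, an essential arc with both ends on $\gamma_i$. Cutting $Y_i$ along a wave leaves an annulus, or an annulus and a pair of pants, so exactly one curve lying in $Y_i$ can be isotoped off the wave. We call this curve the \textit{slope} of the wave. A curve lying in $Y_i$ is its own slope. The \textit{projection} $\pi_i(\alpha)$ is the set of slopes of the footprints of $\alpha$ on $Y_i$. It is non-empty exactly when $\alpha$ meets $Y_i$.

\head{\S3. A proof of Theorem \ref{project}.}
We need two lemmas. The first is standard, and is also used in [APS2].

\begin{lemma}\label{close}
If $\alpha$ and $\beta$ are disjoint curves, then any $s\in\pi_i(\alpha)$ and $t\in\pi_i(\beta)$ are equal or adjacent. They are equal if $\alpha$ or $\beta$ lies in $Y_i$.
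\end{lemma}

\noindent\textbf{Proof:} The second claim follows from the definition of slope, so suppose $s$ and $t$ are the slopes of disjoint waves $a$ and $b$. The slope of a wave is obtained by closing it up with one of the two arcs of $\gamma_i$ between its ends, and in a torus either arc will do. Close $a$ along $\gamma_i$, and close $b$ along a parallel copy of $\gamma_i$ just inside $Y_i$. The resulting loops cross only where the closing arc of $b$ passes an end of $a$. This happens at most twice, and in a torus we can choose the arc so that it happens at most once. $\diamondsuit$

\medskip
The first assertion of the next lemma is known; see [APS1] and \S4 of [ALPS]. The second assertion permits the trade, and takes the place of the surgery in [APS2].

\begin{lemma}\label{two}
If a pants decomposition does not contain $\gamma_1$, then at least two of its curves meet $Y_1$. If exactly two do, say $\alpha$ and $\beta$, then $\pi_1(\alpha)=\pi_1(\beta)$ or $\pi_2(\alpha)=\pi_2(\beta)$.
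\end{lemma}

\noindent\textbf{Proof:} Cut $\Sigma$ along the curves of the decomposition that do not meet $Y_1$. The piece $X$ containing $Y_1$ is divided by $\gamma_1$ into $Y_1$ and a surface $P$. The curves that meet $Y_1$ form a pants decomposition of $X$, so they number $\kappa(X)=\kappa(P)+2\geq 2$.

Suppose there are exactly two, so that $P$ is a pair of pants. If one of them lies in $Y_1$, then $\pi_1(\alpha)=\pi_1(\beta)$ by Lemma \ref{close}. Otherwise both leave $Y_1$, and outside $Y_1$ they consist of essential arcs of $P$ with both ends on $\gamma_1$. A pair of pants has only one such arc up to isotopy, so each of these arcs of $\alpha$ is parallel, across a rectangle, to each of these arcs of $\beta$. As there are no bigons, $Y_2$ intersects such a rectangle in strips running from $\alpha$ to $\beta$ (the whole rectangle, if $\gamma_1=\gamma_2$). Hence $\alpha$ and $\beta$ have the same footprints on $Y_2$ up to isotopy, and $\pi_2(\alpha)=\pi_2(\beta)$. $\diamondsuit$

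\medskip
\noindent\textbf{Proof of Theorem \ref{project}:} Write $\omega=(s_1,s_2)\in\pi_1(\alpha_1)\times\pi_2(\alpha_2)$, with $\alpha_1,\alpha_2\in\nu$ distinct. If both curves belong to $\nu'$, take $\omega'=\omega$. By symmetry, we may therefore assume that the move replaces $\alpha_1$ by a curve $\beta$ and keeps $\alpha_2$.

If $\gamma_1\in\nu$, then $s_1=\alpha_1$ and the move takes place in $Y_1$. Take $\omega'=(\beta,s_2)$.

If $\gamma_1\notin\nu$, Lemma \ref{two} gives a curve $\delta\in\nu\cap\nu'$ meeting $Y_1$. Choose $\delta\neq\alpha_2$ if possible, pick $t\in\pi_1(\delta)$, and put $\omega'=(t,s_2)$. Then $d_Q(\omega,\omega')\leq 1$ by Lemma \ref{close}, and if $\delta\neq\alpha_2$ we have $\omega'\in\Pi_Q(\nu')$ by definition. If $\delta=\alpha_2$ was the only choice, then $\alpha_2$ meets both handles, so $\gamma_1\notin\nu'$, and no curve of $\nu'$ other than $\alpha_2$ and $\beta$ meets $Y_1$. Lemma \ref{two}, applied to $\nu'$, now shows that $t\in\pi_1(\beta)$ or $s_2\in\pi_2(\beta)$. Accordingly,
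$$\omega'\in\pi_1(\beta)\times\pi_2(\alpha_2)\qquad\text{or}\qquad\omega'\in\pi_1(\alpha_2)\times\pi_2(\beta),$$
and either way $\omega'\in\Pi_Q(\nu')$. $\diamondsuit$

\head{\S4. A proof of Theorem \ref{main}.}
As in [APS2], we observe that the first move out of $\PP_Q$ is wasted. By Lemma \ref{close}, if a pants decomposition $\nu$ contains curves $s_1$ and $s_2$ lying in $Y_1$ and $Y_2$, then $\Pi_Q(\nu)=\{(s_1,s_2)\}$.

Let $\nu_0,\ldots,\nu_n$ be a path with both ends in $\PP_Q$. Starting from $\omega_0=\nu_0$, Theorem \ref{project} gives vertices $\omega_j\in\Pi_Q(\nu_j)$ with $d_Q(\omega_{j-1},\omega_j)\leq 1$, and necessarily $\omega_n=\nu_n$. Suppose the path leaves $\PP_Q$, for the first time at $\nu_k$. The move from $\nu_{k-1}$ to $\nu_k$ deletes a curve of $Q$, so it keeps the curves lying in the two handles, and $\omega_k=\omega_{k-1}$. Thus $d_Q(\nu_0,\nu_n)\leq n-1$, and the path is not a geodesic. $\diamondsuit$

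\head{\S5. A proof of Corollary \ref{planes}.}
This deduction is that of [APS2]. If $3g+b-3\geq 3$ then $g+\lfloor b/3\rfloor\geq 2$, so $\Sigma$ has two handles with disjoint interiors, and hence a $2$-handle multicurve $Q$. By \S2.2, $d_Q$ is the sum of the distances in two Farey graphs, and by Theorem \ref{main} it agrees with the distance in $\PP(\Sigma)$. The product of two bi-infinite geodesics, one from each Farey graph, is therefore a convex plane. There are infinitely many such geodesics to choose from. $\diamondsuit$

\head{References.}
\setlength{\parindent}{0em}\setlength{\parskip}{0.5em}%
[ALPS] J. Aramayona, C. Lecuire, H. Parlier, K. J. Shackleton, \textit{Convexity of strata in diagonal pants graphs of surfaces} : Publicacions Matem\`atiques \textbf{57} (2013) 219--237.

[APS1] J. Aramayona, H. Parlier, K. J. Shackleton, \textit{Totally geodesic subgraphs of the pants complex} : Mathematical Research Letters \textbf{15} (2008) 309--320.

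[APS2] J. Aramayona, H. Parlier, K. J. Shackleton, \textit{Constructing convex planes in the pants complex} : Proceedings of the American Mathematical Society \textbf{137} (2009) 3523--3531. Our comparisons refer to the version arXiv:math/0702837.

[B] J. F. Brock, \textit{The Weil-Petersson metric and volumes of $3$-dimensional hyperbolic convex cores} : Journal of the American Mathematical Society \textbf{16} (2003) 495--535.

[E] J. L. Est\'evez, \textit{Large flats in the pants graph} : arXiv:1306.3170.

[HT] A. E. Hatcher, W. P. Thurston, \textit{A presentation for the mapping class group of a closed orientable surface} : Topology \textbf{19} (1980) 221--237.

[MasMi] H. A. Masur, Y. N. Minsky, \textit{Geometry of the complex of curves II: Hierarchical structure} : Geometric and Functional Analysis \textbf{10} (2000) 902--974.

[TZ] S. J. Taylor, A. Zupan, \textit{Products of Farey graphs are totally geodesic in the pants graph} : arXiv:1307.7268.

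[W] S. A. Wolpert, \textit{Geometry of the Weil-Petersson completion of Teichm\"uller space} : Surveys in Differential Geometry VIII, International Press (2003).

\end{document}
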